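# Shallow quantum circuits in real Hilbert space: Why the complex structure costs logarithmic depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Real gates simulate every quantum circuit with little increase in size. For gates of bounded fan-in, the known simulations add a depth logarithmic in the width. We prove that this loss is unavoidable.

In the first part we give a search problem on $n$ sites which a one-dimensional complex circuit of constant depth solves with certainty. Real circuits of depth $(\frac15-\varepsilon)\log_K n$, with fan-in $K$ and arbitrary connectivity and size, solve it with probability at most $\exp(-\Omega(n^{\varepsilon}))$. On grids we determine the optimal success exponent up to a constant factor. One step of the proof follows Moretti and Oppio: a polar decomposition extracts a complex structure from real data. This structure does not depend on the Pauli frame.

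In the second part the complex structure is replaced by an operator which acts as a root of unity. This gives an infinite strict hierarchy of fields of amplitudes. In particular, no finite gate set solves with certainty, in constant depth, all the search problems that other finite gate sets solve in this way.

## 1 Introduction

### 1.1 Simulation by real gates

A **complex structure** on a real Hilbert space is an operator $J$ with $J^*=-J$ and $J^2=-I$. Stückelberg [22] observed that a real theory whose observables all commute with such a $J$ is a complex theory.

The same observation removes complex numbers from quantum computation [4]. One extra qubit carries $J$, and a gate $U_1+iU_2$ is replaced by $U_1+U_2J$. Hadamard and Toffoli gates are universal in this sense [1, 21].

This simulation loses parallelism, because all non-real gates use the extra qubit [10]. The encoding of McKague, Mosca and Gisin [16] gives every qubit its own copy of $J$, but preparing these copies takes logarithmic depth.

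Recently Vasconcelos [23] obtained real simulations with constant-factor depth overhead in models with generalized Toffoli, fan-out or threshold gates. She also treated constant-depth decision problems with bounded fan-in. This leaves circuits with bounded fan-in and many outputs, which is the setting of the known unconditional quantum advantage [5]. We address two questions about them.

1. Can real gates simulate complex gates with only a constant factor in depth?
2. Is there one finite gate set which suffices for all errorless constant-depth computations?

### 1.2 Earlier separations

Renou et al. [19] separated real from complex quantum correlations in a network with two independent sources. Larger gaps were found in [3, 20]. These results forbid communication and postulate product sources, a postulate disputed in [11]. In a circuit, the product initial state is part of the model, but gates may carry information between any two places.

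For shallow circuits, Bravyi, Gosset and König [5] separated quantum from classical computation. Later work gave average-case [9, 13], noise-tolerant [6] and distributed [14] versions. Clifford circuits were separated from general ones in [24], and a depth hierarchy was proved in [12]. To our knowledge, no depth separation between real and complex circuits, or between two universal gate sets, was known.

### 1.3 The argument of Moretti and Oppio

Moretti and Oppio [17] consider an elementary relativistic system in a real Hilbert space, with non-negative squared mass. They take the polar decomposition of the anti-selfadjoint generator of time translations. Its phase is a complex structure which commutes with all observables and is the same in every Lorentz frame.

We borrow the polar decomposition for the last step in the proof of Proposition 4.3. From the output observables of a real circuit we build an anti-selfadjoint operator near each of two distant sites. If the circuit answers correctly, the two phases are complex structures and they agree. They do so in every *Pauli frame*, that is, for every value of the teleportation correction between the sites. But complex structures with disjoint light cones agree with probability at most $1/2$. A correct real circuit must therefore spend depth on creating a common $J$.

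### 1.4 Main results and structure of this work

Both questions have a negative answer. Theorem 4.1 shows that the worst-case additive depth overhead of real simulation is $\Theta(\log n)$. On a grid it is proportional to the diameter. Theorem 5.1 shows that a certain problem can be solved with certainty in constant depth exactly when the field of the amplitudes contains $e^{i\pi/2^k}$.

Several ingredients are borrowed.

- The light-cone method comes from [5]. The teleportation chain and the splitting of its corrections come from [6].
- The obstruction given by real product states comes from [19], and cubic words of observables are used for it in [3]. Self-testing up to conjugation goes back to [15].
- Transferring relations between two players is the method of [7, 8]. Groups presented by commuting pairs, as in Lemma 5.3, are studied in [18].
- Proposition 2.4 is the construction of [16]. Roots of unity are represented by operators, for upper bounds, in [2].

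The new steps are the frame-independent operator inequality of Proposition 4.3, the Galois argument of Section 5, and the resulting lower bounds.

Section 2 fixes the model and Section 3 defines the problem. Sections 4 and 5 prove the two main theorems, and Section 6 lists what remains open. Three technical proofs are in the appendix.

## 2 Circuits, light cones and real simulation

Throughout, $k\geq1$ is fixed and $d=2^k$. An input is a string $x=(x_1,\dots,x_n)$ over a fixed finite alphabet. An output consists of $n$ strings $y_1,\dots,y_n$ of $4k$ bits each. The indices $1,\dots,n$ are called **sites**. PVM stands for projector-valued measure.

### 2.1 Circuits and devices

**Definition 2.1.** A **circuit** of **depth** $D$ and **fan-in** $K\geq2$ acts on any number of qubits. Each qubit starts in $|0\rangle$ or $|1\rangle$, as a function of at most one input symbol. Then $D$ layers are applied, each made of gates on disjoint sets of at most $K$ qubits. Finally $4kn$ distinct output qubits are measured in the standard basis.

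The circuit is **over** a subfield $F\subset\mathbb C$ if all entries of its gates lie in $F$. It is **real** if $F=\mathbb R$.

Thus inputs may be copied for free, and connectivity is unrestricted. Our lower bounds use only the following structure.

**Definition 2.2.** A **device** consists of:

(i) a finite set of wires, each with a Hilbert space and a unit vector, the tensor product of these vectors being denoted by $\varphi$;

(ii) for each site $j$, a nonempty set $\Gamma_j$ of wires and a set $I_j\ni j$ of sites;

(iii) for each input $x$, mutually commuting PVMs $Y_1^x,\dots,Y_n^x$, where $Y_j^x$ acts only on $\Gamma_j$ and depends only on the $x_i$ with $i\in I_j$.

The output $y$ has probability $\|\prod_jY^x_j(y_j)\varphi\|^2$. The device is **real** if its Hilbert spaces are real. It is **over $F$** if they are finite-dimensional coordinate spaces and all the vectors and projectors above have entries in $F$.

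For a site $i$ put
$$O_i=\{j: i\in I_j\},\qquad \Omega_i=\bigcup_{j\in O_i}\Gamma_j .$$
Two distinct sites $i,i'$ **interfere** if $\Omega_i\cap\Omega_{i'}\neq\emptyset$. If they do not interfere, then also $O_i\cap O_{i'}=\emptyset$.

**Lemma 2.3.** *A circuit over $F$ defines a device over $F$, and a real circuit defines a real device. With*
$$\ell=5kK^D,\qquad b=100k^3K^{4D},$$
*one has $\sum_i|O_i|\leq\ell n$, and at most $bn$ ordered pairs of sites interfere.*

The proof is in the appendix.

Suppose that the sites are the vertices of a graph and every wire is located at a vertex. The device has **range** $R$ if $\Gamma_j$ and $I_j$ lie within distance $R$ of $j$. A nearest-neighbour circuit of depth $R$, with $x_i$ loaded at site $i$, has range $R$. So does an $R$-round distributed algorithm with unbounded quantum messages and no prior entanglement, which is the quantum LOCAL model. To see this, defer its measurements and regard all registers of a node as one wire.

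### 2.2 Simulation by a distributed complex structure

**Proposition 2.4.** *Consider a complex circuit with $w$ qubits, depth $D$, fan-in $K$ and output law $p(y|x)$. Split its qubits into $h$ nonempty groups of size at most $w'$. There is a real circuit with $2w$ qubits, depth $D+\lceil\log_2w'\rceil$ and fan-in $K+1$ whose output law satisfies*
$$p'(y|x)\geq2^{1-h}p(y|x).$$
*In particular $p'=p$ if $h=1$.*

The proof is in the appendix. A single output bit depends on at most $K^D$ qubits, so it can be simulated in real depth $O(D)$. A separation therefore needs many outputs.

## 3 The relay problem

### 3.1 Definition and complex solution

Let $\tau=e^{i\pi/d}$ and $\omega=\tau^2$. On $\mathbb C^d$ define $X|a\rangle=|a+1\rangle$ and $Z|a\rangle=\omega^a|a\rangle$, so that $ZX=\omega XZ$.

Let $G$ be the finite group on $\mathbb C^d\otimes\mathbb C^d$ generated by $\tau I$ and the operators $X_1,Z_1,X_2,Z_2$ of the two factors. Its quotient by the scalars is $\mathbb Z_d^4$, and $g^d=\pm I$ for every $g\in G$. We use the following terms.

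- A **context** is a maximal abelian subgroup $M\subset G$.
- An **assignment** on $M$ is a character $\alpha$ of $M$ with $\alpha(\tau I)=\tau$.
- A **value** of $g\in G$ is a number $\gamma$ with $\gamma^dI=g^d$. It is a power of $\tau$.
- A **correction** is a character $\chi$ of $G$ which is trivial on the scalars.

Multiplication by $\chi$ preserves assignments. Multiplication by $\chi(g)$ preserves values of $g$.

**Definition 3.1.** In the **relay problem** $\mathcal P_{n,d}$, each input $x_j$ is a context, an element of $G$, or a symbol $*$. The output $y_j$ encodes, respectively, an assignment $\alpha_j$, a value $\gamma_j$, or a correction $\chi_j$. For each input symbol we fix a surjection from strings of $4k$ bits onto the possible answers.

The output is **correct** if
$$\gamma_v=\alpha_u(g)\prod_{u<j<v}\chi_j(g)\tag{1}$$
whenever $u<v$, $x_u$ is a context, $x_v=g\in x_u$, and $x_j=*$ for all $u<j<v$.

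**Proposition 3.2.** *The problem $\mathcal P_{n,d}$ is solved with certainty by a constant-depth nearest-neighbour circuit on a line, with a bounded number of qubits per site. Its gates come from a finite set over $\mathbb Q(\tau)$ which does not depend on $n$.*

*Proof.* Give each site a left and a right register of dimension $d^2$. Prepare $\Phi=d^{-1}\sum_a|a,a\rangle$ on the right register of $j$ and the left register of $j+1$. This needs only the rational gates $H\otimes H$ and CNOT. Then site $j$ proceeds as follows.

- On input $M$, it jointly measures the elements of $M$ on its right register.
- On input $g$, it measures $g^T=\bar g^{-1}$ on its left register.
- On input $*$, it jointly measures the operators $\bar g\otimes g$, $g\in G$, on its two registers. These represent the abelian group $\mathbb Z_d^4$, so the outcome is a correction.

We have $(g\otimes\bar g)\Phi=\Phi$. Multiplying these identities over the links from $u$ to $v$ gives $\alpha_u(g)\prod_j\chi_j(g)\,\gamma_v^{-1}=1$, which is (1).

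Each spectral projector above is an average of group elements weighted by powers of $\tau$, so its entries lie in $\mathbb Q(\tau)$. A single gate over $\mathbb Q(\tau)$, controlled by the input, therefore adds the outcome to fresh output qubits. ∎

### 3.2 From devices to strategies

**Definition 3.3.** A **strategy** consists of a PVM $(\mathsf A^M_\alpha)_\alpha$ for each context $M$ and a PVM $(\mathsf C^g_\gamma)_\gamma$ for each $g\in G$. Every $\mathsf A^M_\alpha$ is required to commute with every $\mathsf C^g_\gamma$. We put
$$A^M(g)=\sum_\alpha\alpha(g)\mathsf A^M_\alpha\quad(g\in M),\qquad C(g)=\sum_\gamma\gamma\,\mathsf C^g_\gamma .$$
We denote by $\Pi(M,g,\chi)$ the sum of the products $\mathsf A^M_\alpha\mathsf C^g_\gamma$ with $\gamma=\alpha(g)\chi(g)$.

Thus $A^M$ is a unitary representation of $M$ with $A^M(\tau I)=\tau I$. The projector $\Pi(M,g,\chi)$ has range $\ker(C(g)-\chi(g)A^M(g))$.

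Call pairs of sites $u_t<v_t$, $t=1,\dots,s$, an **isolated family** for a device if:

(i) the intervals $[u_t,v_t]$ are disjoint;

(ii) no two of the $2s$ sites interfere;

(iii) $O_{u_t}\cup O_{v_t}$ does not meet $[u_{t'},v_{t'}]$ when $t'\neq t$.

**Lemma 3.4.** *Consider an isolated family. Fix all inputs other than those at its $2s$ sites, with $*$ in the interior of each interval. There are $s$ strategies and a PVM $B(\chi^1,\dots,\chi^s)$, indexed by tuples of corrections, with the following properties.*

**(a)** *The $\mathsf A$-projectors of strategy $t$ act on $\Omega_{u_t}$, and its $\mathsf C$-projectors act on $\Omega_{v_t}$. All of them commute with $B$.*

**(b)** *On inputs $x_{u_t}=M_t$ and $x_{v_t}=g_t\in M_t$, all $s$ instances of (1) hold with probability*
$$\sum_{\chi^1,\dots,\chi^s}\Big(\varphi\,\Big|\,B(\chi^1,\dots,\chi^s)\prod_t\Pi_t(M_t,g_t,\chi^t)\,\varphi\Big).$$

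**(c)** *If the device is real, or over $F$, so are all these projectors.*

*Proof.* Split the product of the corrections inside $[u_t,v_t]$ as $\chi'\chi''\chi^t$. Here $\chi'$ collects the sites in $O_{u_t}$, $\chi''$ collects those in $O_{v_t}$, and $\chi^t$ collects the rest. Then (1) becomes
$$\tilde\gamma=\tilde\alpha(g_t)\chi^t(g_t),\qquad\text{where }\ \tilde\alpha=\alpha_{u_t}\chi',\quad\tilde\gamma=\gamma_{v_t}\chi''(g_t)^{-1}.$$

Since $u_t\in O_{u_t}$, the assignment $\tilde\alpha$ is a function of $M_t$ and of the outputs in $O_{u_t}$. By (ii), the PVMs of these outputs depend on no free input except $M_t$. Let $\mathsf A^{M_t}$ be the PVM of $\tilde\alpha$. Define $\mathsf C^{g_t}$ from $\tilde\gamma$ in the same way.

By (iii), the outputs which enter $\chi^1,\dots,\chi^s$ depend on no free input. Let $B$ be the joint PVM of these $s$ corrections. It commutes with the other PVMs because all outputs commute for every input. All projectors constructed here are sums of products of output projectors, which gives (c). ∎

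## 4 Real circuits: Emergence of the complex structure

### 4.1 The depth of a real solution

In this section $d=2$. The operators $P\otimes Q\neq I$ with $P,Q\in\{I,X,Y,Z\}$ are the 15 **Pauli operators**. There are 15 contexts, each containing three of them. A **flag** is one of the 45 pairs $(M,g)$ with $g\in M$ a Pauli operator.

For $n=2mN$, define an input distribution $\mu_{m,N}$ as follows. Cut the sites into $m$ consecutive blocks of length $2N$. Independently in each block, choose $u$ uniformly in the first half, $v$ uniformly in the second half, and a uniform flag $(M,g)$. Put $x_u=M$, $x_v=g$, and $*$ elsewhere.

Set $\theta=1-5\cdot10^{-6}$. No constant in this paper is optimized.

**Theorem 4.1.** *The problem $\mathcal P_{n,2}$ has the following properties.*

**(a)** *It is solved with certainty by a complex circuit of constant depth, with nearest-neighbour two-qubit gates on a line. It is also solved with certainty by a real circuit of fan-in 3 and depth $\log_2n+O(1)$.*

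**(b)** *Let $n=2mN$. A real circuit with $800K^{4D}\leq N$ succeeds on $\mu_{m,N}$ with probability at most*
$$\min\big\{1-10^{-6},\ 2\exp(-10^{-9}m/K^D)\big\}.$$

**(c)** *Fix $r\geq1$ and let $n=L^r$. Place the sites on the grid $\{1,\dots,L\}^r$ along a Hamiltonian path which traverses one row after another. For each $R$ there is an input distribution on which every real device of range $R$ succeeds with probability at most*
$$\theta^{\,s},\qquad s=\lfloor L/(8R+2)\rfloor^r .$$
*Conversely, for each integer $\rho\geq1$, a real nearest-neighbour circuit of depth $O(\rho)$ succeeds on every input with probability at least $2^{1-\lceil L/\rho\rceil^r}$.*

**Remark 4.2.**

**(a)** Take $m=1$ in (b). Error below $10^{-6}$ then requires $D>\frac14\log_K(n/1600)$.

**(b)** Take $N=m^4$ instead. For large $n$, depth at most $(\frac15-\varepsilon)\log_Kn$ gives success probability $\exp(-\Omega(n^\varepsilon))$. This applies in particular to Hadamard and Toffoli gates.

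**(c)** On the grid, for $D$ between a constant and $L/10$, the best worst-case success probability in real depth $D$ is $\exp(-\Theta((L/D)^r))$.

**(d)** In the LOCAL model on a path, one round of complex communication solves the problem. Real algorithms need $\Omega(n)$ rounds for any fixed positive success probability.

**(e)** The input distributions do not depend on the device. The bounds therefore persist with unlimited shared classical randomness, even if it selects the wiring.

The proof rests on an operator inequality, which we establish first.

### 4.2 A complex structure independent of the Pauli frame

Consider a strategy on a real Hilbert space. For each flag, $A^M(g)$ and $C(g)$ are real selfadjoint involutions. The average of $\Pi(M,g,\chi)$ over the flags is an operator $W_\chi$ with $0\leq W_\chi\leq I$, and
$$I-W_\chi=\frac1{180}\sum_{(M,g)}\big(C(g)-\chi(g)A^M(g)\big)^2.\tag{2}$$

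In this subsection write $x,y,z$ for $C(X\otimes I),C(Y\otimes I),C(Z\otimes I)$. Write $x',y',z'$ for the corresponding operators of the second qubit. Let $a_X,a_Y,a_Z$ be the operators $A^M(X\otimes I),A^M(Y\otimes I),A^M(Z\otimes I)$, each taken in some fixed context. Define
$$U_C=yxz,\qquad U_A=a_Za_Xa_Y,\qquad \Lambda_C=\tfrac12(U_C-U_C^*),\qquad \Lambda_A=\tfrac12(U_A-U_A^*).$$

We recall the polar decomposition $\Lambda=J|\Lambda|$ of a bounded anti-selfadjoint operator on a real Hilbert space [17, Sect. 2.4]. The phase satisfies $J^*=-J$, and $-J^2$ is the projector onto $(\ker\Lambda)^\perp$. Both $J$ and $|\Lambda|$ commute with every bounded operator that commutes with $\Lambda$. By uniqueness, the phase of $\Lambda\otimes I$ is $J\otimes I$.

Let $J_A,J_C$ be the phases of $\Lambda_A,\Lambda_C$. They commute, so $V=-J_AJ_C$ is selfadjoint and $V^3=V$. Put
$$E=\tfrac12(V^2+V).$$
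This is the projector onto the subspace where $J_A$ and $J_C$ are complex structures and coincide. It does not depend on $\chi$.

**Proposition 4.3.** *For every real strategy and every correction $\chi$,*
$$W_\chi\leq I-10^{-5}(I-E).$$

*Proof.* Fix a vector $\xi$. Let $\delta$ be the maximum over all flags of $\|(C(g)-\chi(g)A^M(g))\xi\|$. By (2),
$$\delta^2\leq180\,(\xi|(I-W_\chi)\xi).\tag{3}$$

*First part: rules for words.* Let $S,S'$ be signed products of operators $C(g)$, with $g$ ranging over Pauli operators. Write $S\approx_cS'$ if $\|(S-S')\xi\|\leq c\delta$. We use three rules.

1. Multiplying both sides on the left by some $C(g)$ preserves $\approx_c$.
2. Multiplying both sides on the right by some $C(g)$ changes $\approx_c$ into $\approx_{c+2}$.
3. If $g,h,f$ are commuting Pauli operators with $gh=\pm f$, then $C(g)C(h)\approx_3\pm C(f)$ and $C(g)C(h)\approx_4C(h)C(g)$.

Rule 1 holds because $C(g)$ is orthogonal. For rule 2, replace $C(g)\xi$ by $\chi(g)A^M(g)\xi$ at cost $2\delta$, and commute $A^M(g)$ to the left.

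For rule 3, let $M$ contain $g$ and $h$. Two such replacements show that $C(g)C(h)\xi$ and $C(h)C(g)\xi$ are both within $2\delta$ of $\pm\chi(f)A^M(f)\xi$. This vector is within $\delta$ of $\pm C(f)\xi$.

*Second part: $U_C$ is almost anti-selfadjoint on $\xi$.* Since $(X\otimes X)(Z\otimes Z)=-Y\otimes Y$, the rules give
$$\begin{aligned}xzx'z'&\approx_6xx'zz'\approx_3xx'\,C(Z\otimes Z)\approx_5C(X\otimes X)\,C(Z\otimes Z)\\&\approx_3-C(Y\otimes Y)\approx_3-yy'.\end{aligned}$$
Hence $xzx'z'\approx_{20}-yy'$. The same steps applied to $(X\otimes X)(Y\otimes Z)=Z\otimes Y$ give $xyx'z'\approx_{20}zy'$.

Multiply these two relations on the left by $y$ and by $z$, respectively. We obtain $U_Cx'z'\approx_{20}-y'$ and $U_C^*x'z'\approx_{20}y'$. Combining them and using rule 2 twice gives $U_C\approx_{44}-U_C^*$. Since $I+\Lambda_C^2=\frac14(U_C+U_C^*)^2$, it follows that
$$(\xi|(I+\Lambda_C^2)\xi)\leq484\,\delta^2.\tag{4}$$

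*Third part: independence of the frame.* Replace the three letters of $U_C\xi$ one at a time by the corresponding $A$-operators. This reverses their order and produces the factor
$$\chi(X\otimes I)\,\chi(Y\otimes I)\,\chi(Z\otimes I).$$
The factor equals $1$ for every $\chi$, because $XYZ$ is a scalar. Hence $\|(U_C-U_A)\xi\|\leq3\delta$. The same bound holds for the adjoints, and so
$$\|(\Lambda_A-\Lambda_C)\xi\|\leq3\delta.\tag{5}$$

*Fourth part: passage to the phases.* Consider the positive operator
$$Q=(I+\Lambda_C^2)+(\Lambda_A-\Lambda_C)^*(\Lambda_A-\Lambda_C)=I+|\Lambda_A|^2-2V|\Lambda_A||\Lambda_C|.$$
All the operators on the right commute with each other and with $E$. On the range of $I-E$ we have $V\leq0$, and hence $Q\geq I$ there. Thus $I-E\leq Q$.

By (3), (4) and (5),
$$(\xi|(I-E)\xi)\leq493\,\delta^2\leq88740\,(\xi|(I-W_\chi)\xi).$$
Since $\xi$ is arbitrary, the inequality follows. ∎

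### 4.3 Proof of the theorem

**Proposition 4.4.** *In the setting of Lemma 3.4, let the device be real and give the $s$ pairs independent uniform flags. The output is correct with probability at most $\theta^s$.*

*Proof.* By Lemma 3.4, the success probability is at most
$$\sum_{\chi^1,\dots,\chi^s}\Big(\varphi\,\Big|\,B(\chi^1,\dots,\chi^s)\prod_tW^t_{\chi^t}\,\varphi\Big).$$
Put $T_t=I-10^{-5}(I-E_t)$, where $E_t$ is the projector $E$ of strategy $t$. Proposition 4.3 gives $0\leq W^t_{\chi^t}\leq T_t$. Different indices $t$ refer to disjoint sets of wires, so $\prod_tW^t_{\chi^t}\leq\prod_tT_t$.

The PVM $B$ commutes with both sides, because it commutes with the operators $\Lambda$ and hence with their phases. The $T_t$ do not depend on the corrections, so we can sum over $B$. As $\varphi$ is a product vector, the probability is at most $\prod_t(\varphi|T_t\varphi)$.

An anti-selfadjoint operator has zero expectation in every vector of a real Hilbert space. The two phases of strategy $t$ act on disjoint sets of wires, so
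$$(\varphi|J_AJ_C\varphi)=(\varphi|J_A\varphi)(\varphi|J_C\varphi)=0.$$
Since $E_t\leq\frac12(I-J_AJ_C)$, we obtain $(\varphi|E_t\varphi)\leq\frac12$ and $(\varphi|T_t\varphi)\leq\theta$. ∎

**Lemma 4.5.** *Let a device satisfy the two bounds of Lemma 2.3, with $n=2mN$ and $N\geq8b$. With probability at least $1-e^{-3m/10}$, the $m$ pairs of sites chosen by $\mu_{m,N}$ contain an isolated family of size $s=\lceil m/(160\ell)\rceil$.*

The proof is in the appendix.

*Proof of Theorem 4.1.*

**(a)** Every gate in Proposition 3.2 acts on a bounded number of qubits. It is therefore a product of boundedly many nearest-neighbour two-qubit gates. For the real circuit, apply Proposition 2.4 with $h=1$.

**(b)** Here $\ell=5K^D$ and $b=100K^{4D}$, so Lemma 4.5 applies with $s\geq m/(800K^D)$. Condition on the chosen sites, which are independent of the flags. If they contain an isolated family of size $s$, condition also on the flags of the other pairs and use Proposition 4.4. The success probability is at most
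$$\theta^s+(1-\theta^s)e^{-3m/10}.$$
This is at most $1-(1-\theta)(1-e^{-3/10})<1-10^{-6}$. It is also at most $\theta^s+e^{-3m/10}\leq2\exp(-10^{-9}m/K^D)$.

**(c)** Select the vertices all of whose coordinates are congruent to $1$ modulo $4R+1$. In each row, group consecutive selected vertices into disjoint pairs. There are at least $s$ pairs.

The set $O_i$ lies within distance $R$ of $i$, and $\Omega_i$ lies within distance $2R$. A selected vertex is at distance more than $4R$ from the other selected vertices and from the intervals of the other pairs. The pairs thus form an isolated family for every device of range $R$. Give them independent uniform flags, put $*$ elsewhere, and apply Proposition 4.4.

For the converse, use the construction of Proposition 2.4, with one group for each cube of side at most $\rho$. Inside a cube, apply its doubling gate along one coordinate axis after another, and then within each site. This takes $O(\rho)$ nearest-neighbour layers, and $h=\lceil L/\rho\rceil^r$. ∎

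## 5 Circuits over a subfield: Emergence of a root of unity

### 5.1 Dependence on the gate set

We return to a general $d=2^k$, with $\tau=e^{i\pi/d}$.

**Theorem 5.1.** *Let $F$ be a subfield of $\mathbb C$.*

**(a)** *If $\tau\in F$, then $\mathcal P_{n,d}$ is solved with certainty in constant depth, using a fixed finite set of gates over $F$.*

**(b)** *If $\tau\notin F$, every circuit over $F$ which solves $\mathcal P_{n,d}$ with certainty satisfies*
$$100k^3K^{4D}\geq n-1.$$

**(c)** *For every $F$, depth $O(\log n)$ suffices.*

**Corollary 5.2.** *For every finite gate set $\mathcal G$ there is a search problem which another finite gate set solves with certainty in constant depth, while $\mathcal G$ needs depth $\Omega(\log n)$ to solve it with certainty. For Clifford+$T$ one can take $\mathcal P_{n,8}$.*

*Proof.* The entries of $\mathcal G$ generate a finitely generated field $F$. The algebraic elements of such a field form a finite extension of $\mathbb Q$. Since $e^{i\pi/2^k}$ has degree $2^k$, it lies outside $F$ for large $k$. The Clifford+$T$ gates have entries in $\mathbb Q(e^{i\pi/4})$, which does not contain $e^{i\pi/8}$. ∎

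### 5.2 The central operator

Given a strategy, call a vector $\xi$ **perfect** for $\chi$ if $C(g)\xi=\chi(g)A^M(g)\xi$ for all contexts $M$ and all $g\in M$. Now put
$$x=C(X_1),\qquad z=C(Z_1),\qquad S_a=x^az^a\,C(X_1Z_1)^{-a}\quad(a\geq1),$$
and
$$T=\tau S_1^{-1},\qquad S_A=A(X_1Z_1)^{-1}A(Z_1)A(X_1).$$
Each factor of $S_A$ is taken in some fixed context.

**Lemma 5.3.** *Let $\xi$ be perfect for some $\chi$. Let $\mathcal S$ be the closed span of its orbit under the group generated by the $C(g)$. The following facts hold.*

**(a)** $S_1\xi=S_A\xi$.

**(b)** *On $\mathcal S$, the operator $T$ commutes with every $C(g)$, and $T^d=-I$.*

**(c)** *On $\mathcal S$, one has $S_a=\tau^aT^{-a^2}$ for every $a\geq1$.*

*Proof.* We have $C(g)^{\pm1}\xi=\chi(g)^{\pm1}A^M(g)^{\pm1}\xi$. So every word in the $C(g)^{\pm1}$ acts on $\xi$ as the reversed word in the $A$-operators, up to a scalar. For $S_1$ this scalar is $\chi(X_1)\chi(Z_1)\chi(X_1Z_1)^{-1}=1$, which proves (a).

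Commuting elements $g,h$ lie in a common context, and hence $C(g)C(h)\xi=C(gh)\xi$. Similarly $C(\tau I)\xi=\tau\xi$. The $A$-operators commute with all $C(g)$, so these identities extend to $\mathcal S$:
$$C(g)C(h)=C(gh)\ \text{ if }gh=hg,\qquad C(\tau I)=\tau I.\tag{6}$$
From now on we work on $\mathcal S$.

Let $G_1$ be generated by $\tau I,X_1,Z_1$, and define $G_2$ likewise. By (6), the sets $C(G_1)$ and $C(G_2)$ commute with each other. Put $\Delta(g,h)=C(g)C(h)C(gh)^{-1}$.

Take $g,h\in G_1$ with $hg=\omega gh$. Then $gZ_2$ commutes with $hX_2$, and (6) gives
$$C(g)C(h)C(Z_2)C(X_2)=C(gZ_2)\,C(hX_2)=C(gh)\,C(Z_2X_2).$$
Therefore $\Delta(g,h)=\Delta(Z_2,X_2)^{-1}$ for all such $g,h$. Choosing $(g,h)=(X_1,Z_1)$ shows that this common value is $S_1$.

Thus $S_1$ is both a word in $C(G_1)^{\pm1}$ and a word in $C(G_2)^{\pm1}$. It commutes with both sets, and by (6) with every $C(g)$.

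Next choose $(g,h)=(X_1,X_1^jZ_1)$. This gives $x\,C(X_1^jZ_1)=S_1C(X_1^{j+1}Z_1)$. Iterating $d$ times yields $x^dz=S_1^dz$. Since $x^d=I$, we find $S_1^d=I$ and $T^d=\tau^dI=-I$. This proves (b).

Finally choose $(g,h)=(X_1^{-1},Z_1^{-1})$, whose product is $\omega^{-1}(X_1Z_1)^{-1}$. We get
$$zx=\omega S_1^{-1}C(X_1Z_1)=\omega S_1^{-2}xz=T^2xz.$$
Hence $(xz)^a=T^{a(a-1)}x^az^a$. Since $C(X_1Z_1)=\tau^{-1}Txz$, it follows that $C(X_1Z_1)^a=\tau^{-a}T^{a^2}x^az^a$. This is (c). ∎

**Remark 5.4.** For $d=2$, the lemma says that $T$ is a complex structure on $\mathcal S$ which commutes with all the observables $C(g)$. For a real strategy, $T=-J_C$ on $\mathcal S$. This is the counterpart of the complex structure found in [17].

### 5.3 Proof of the theorem

**(a)** This is Proposition 3.2.

**(b)** Suppose that a circuit over $F$ solves the problem with certainty and that $b<n-1$. We show that $\tau\in F$.

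By Lemma 2.3, some two sites $u<v$ do not interfere. Put $*$ at all other sites and apply Lemma 3.4 to this single pair. Since the circuit never fails, $B(\chi)\varphi$ is perfect for $\chi$, for every $\chi$.

The identities in Lemma 5.3 do not involve $\chi$. Summing them over $\chi$ gives
$$S_1\varphi=S_A\varphi,\qquad T^d\varphi=-\varphi,\qquad S_a\varphi=\tau^aT^{-a^2}\varphi.\tag{7}$$

The operators $S_A$ and $S_1$ act on disjoint sets of wires, and $\varphi$ is a product vector. The first identity therefore forces $\varphi$ to be an eigenvector of $S_1$. Write $T\varphi=\lambda\varphi$. Then $\lambda^d=-1$. Since $d$ is a power of two, $\lambda$ is a primitive $2d$-th root of unity, and in particular a power of $\tau$.

Let $\sigma$ belong to the Galois group of $F(\tau)$ over $F$, and write $\sigma(\tau)=\tau^a$ with $a\geq1$ odd. Let $\sigma$ act on vectors and matrices entry by entry. It fixes $\varphi$ and all the projectors $\mathsf C^g_\gamma$. It sends each value $\gamma$ to $\gamma^a$. Thus $\sigma(C(g))=C(g)^a$ and $\sigma(S_1)=S_a$.

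Applying $\sigma$ to $S_1\varphi=\tau\lambda^{-1}\varphi$ gives
$$S_a\varphi=\tau^a\lambda^{-a}\varphi.$$
On the other hand, (7) gives $S_a\varphi=\tau^a\lambda^{-a^2}\varphi$. Hence $2d$ divides $a(a-1)$. As $a$ is odd, $a\equiv1\pmod{2d}$, so $\sigma$ fixes $\tau$. This holds for every $\sigma$, and therefore $\tau\in F$.

**(c)** Fix one assignment $\alpha_M$ for each context $M$. By $O(\log n)$ rounds of distance doubling, every site learns the nearest input to its left other than $*$. Each round takes constant depth with NOT, CNOT and Toffoli gates and fresh ancillas. These gates have entries in $\mathbb Q$.

A site with input $*$ outputs the trivial correction, and a site with input $M$ outputs $\alpha_M$. A site with input $g$ outputs $\alpha_M(g)$ if the input it has learned is a context $M\ni g$. Otherwise it outputs any value. Then (1) holds. ∎

## 6 Conclusions

Complex amplitudes give an unconditional computational advantage over real ones in shallow circuits. The advantage has the largest possible order: logarithmic depth for unrestricted connectivity, and the diameter for grids. It arises because a real circuit must supply the same complex structure at distant places. For errorless computation, every further root of unity of order $2^{k+1}$ behaves in the same way.

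The results have some limitations.

- Theorem 5.1 concerns certainty only. Errors that are merely small cannot detect a dense subfield of $\mathbb C$ in this way.
- We have not determined the constant in front of $\log n$, nor treated roots of unity of odd order.
- Our problems have inputs. Whether real and complex shallow circuits differ on sampling problems without inputs is not decided here.

## Appendix: Proofs of some propositions

**Proof of Lemma 2.3.** Let $U_x$ be the circuit, including the initial bit flips, and let $\varphi=|0\cdots0\rangle$. Define $Y^x_j$ by conjugating the output projectors of site $j$ with $U_x$. The entries of $U_x^*=U_x^{-1}$ lie in $F$, so those of $Y_j^x$ do too.

Let $\Gamma_j$ be the backward light cone of the $4k$ output qubits of $j$. Then $|\Gamma_j|\leq4kK^D$. Let $I_j$ consist of $j$ and of the sites whose inputs initialize a qubit of $\Gamma_j$. Then $|I_j|\leq\ell$, and $\sum_i|O_i|=\sum_j|I_j|\leq\ell n$.

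Each qubit lies in at most $K^D$ of the sets $\Gamma_j$. Hence each $\Gamma_j$ meets at most $4kK^{2D}$ of them, itself included. An interfering pair $(i,i')$ satisfies $i\in I_j$ and $i'\in I_{j'}$ for some $j,j'$ with $\Gamma_j\cap\Gamma_{j'}\neq\emptyset$. There are therefore at most $n\cdot4kK^{2D}\cdot\ell^2=bn$ such ordered pairs. ∎

**Proof of Proposition 2.4.** Attach to each qubit $q$ an auxiliary qubit. On it, let $J_q$ act as the operator $J$ defined by $J|0\rangle=|1\rangle$ and $J|1\rangle=-|0\rangle$. The real isometry
$$\mathsf D|0\rangle=\frac{|00\rangle-|11\rangle}{\sqrt2},\qquad \mathsf D|1\rangle=\frac{|01\rangle+|10\rangle}{\sqrt2}$$
satisfies $(J\otimes I)\mathsf D=(I\otimes J)\mathsf D=\mathsf DJ$. It is implemented by a real two-qubit **doubling gate** with one fresh qubit.

In each group, start from one auxiliary qubit in $|0\rangle$ and double until all auxiliary qubits of the group are reached. This takes at most $\lceil\log_2w'\rceil$ layers. After complexification, the resulting state is a sum of two vectors of equal norm. On the first, all $J_q$ of the group equal $i$. On the second, they all equal $-i$.

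Replace each gate $U=U_1+iU_2$, with $U_1,U_2$ real, by the orthogonal gate $U_1+U_2J_q$. Here $q$ is one of the qubits of $U$. All $J_q$ commute with the new gates and with the output projectors. The output law is thus a mixture over the $2^h$ equally likely sign patterns of the groups.

On the two constant patterns, the circuit acts as the original circuit or as its complex conjugate. Both have output law $p$, and their total weight is $2^{1-h}$. ∎

**Proof of Lemma 4.5.** Let $q_t=(u_t,v_t)$ be the random pair in block $t$. Say that two pairs from different blocks **clash** if either of the following occurs:

- a site of one pair interferes with a site of the other;
- for some site $i$ of one pair, $O_i$ meets the block of the other.

Each site is chosen with probability $1/N$, and choices in different half-blocks are independent. The bounds of Lemma 2.3 give
$$\sum_t\Pr(u_t\text{ and }v_t\text{ interfere})\leq\frac{bn}{2N^2}\leq\frac m8,$$
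$$\sum_{t\neq t'}\Pr(q_t\text{ and }q_{t'}\text{ clash})\leq\frac{bn}{N^2}+\frac{2\ell n}{N}\leq5\ell m.$$

For a possible pair $q$ in block $t$, put $c(q)=\sum_{t'\neq t}\Pr(q_{t'}\text{ clashes with }q)$. Call $q$ **good** if its two sites do not interfere and $c(q)\leq40\ell$. By the two estimates and Markov's inequality,
$$\sum_t\Pr(q_t\text{ is not good})\leq m/4.$$

Reveal $q_1,\dots,q_m$ in order. Mark $q_t$ if it is good and does not clash with any of the first $s-1$ pairs marked so far. If at least $s$ pairs are marked, the first $s$ of them form an isolated family.

Let $p_t$ be the conditional probability that $q_t$ is marked, given the earlier pairs. Each of the first $s-1$ marked pairs contributes at most $40\ell$ to the sum of the conditional probabilities of a clash. For every history, therefore,
$$\sum_tp_t\geq m-\frac m4-40\ell(s-1)\geq\frac m2.$$

Let $\nu$ be the number of marked pairs and put $\eta=1-e^{-1}$. Since $1-\eta p_t\leq e^{-\eta p_t}$, successive conditioning gives
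$$\mathbb E\exp\Big(-\nu+\eta\sum_tp_t\Big)\leq1.$$
Hence $\mathbb E\,e^{-\nu}\leq e^{-\eta m/2}$. As $s-1\leq m/160$, we conclude that
$$\Pr(\nu\leq s-1)\leq e^{s-1-\eta m/2}\leq e^{-3m/10}.\qquad∎$$
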